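\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oN}{\overline{N}}
\newcommand{\gp}{\mathrm{gp}}
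\newcommand{\tp}{\mathrm{top}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\vl}[1]{#1^{\val}_{\log}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Log morphisms as stratified fiber bundles]{Log morphisms as stratified fiber bundles\\ of Kato-Nakayama spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every morphism of separated fine saturated log schemes of finite type over $\bC$ becomes, after log modifications, a stratified fiber bundle on Kato-Nakayama spaces. No smoothness, exactness or properness is needed, and the statement is false without the modifications. We also show that the limit of the Kato-Nakayama spaces of all log modifications of a proper log scheme is a finite polyhedron, and that on these limits Ehresmann's theorem holds for every proper log smooth morphism.
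\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a fine saturated log scheme of finite type over $\bC$. Its Kato-Nakayama space $X_{\log}$, defined in \cite{KN}, plays the role that the space of complex points plays for a variety. Talpo and Vistoli \cite{TV} showed that it depends only on the ``log topological space'' $X_\tp$, in which the log structure is extended to continuous functions. It is obtained from $X_\tp$ by extracting logarithms, in the way that root stacks are obtained by extracting roots. This describes $X_{\log}$ for one $X$ at a time. The applications to degenerations (for instance \cite{AO,AT}) depend on knowing how it varies in a family.

For varieties, two theorems govern this. By Ehresmann's theorem, a proper smooth morphism is a fiber bundle. By the theorem of Thom and Verdier \cite[Corollaire 5.1]{V}, \emph{every} morphism is a fiber bundle over each stratum of an algebraic stratification of its target. For log schemes the best result so far is due to Nakayama and Ogus \cite[Theorem 5.1]{NO}, following work of Usui \cite{U}: if $f$ is proper, log smooth and exact, then $f_{\log}$ is a fiber bundle. Without exactness, Kajiwara and Nakayama \cite{KaN} proved that higher direct images of local systems are local systems.

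Neither classical theorem holds for $X_{\log}$ in general. The log blow-up of the origin in the plane is proper and log smooth, and the induced map collapses intervals to points. In Section \ref{sec:examples} we give an algebraic family of log curves whose Kato-Nakayama spaces change their topology along a real half-line, and a log scheme over the standard log point for which $X_{\log}\to S^1$ is not a fiber bundle. This raises two questions.
\begin{enumerate}[\upshape (1)]
\item Is there a Thom--Verdier theorem for arbitrary morphisms of log schemes? In particular, does a singular log scheme over the standard log point have a geometric monodromy?
\item Is there a topological realization that turns all log smooth morphisms into submersions, and are its values reasonable spaces?
\end{enumerate}

We answer both questions positively. The failures above all disappear after log modifications, that is, after subdividing the cones of the log structure. Write
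$$
\vl X=\varprojlim X'_{\log}
$$
for the limit over all log modifications $X'\to X$. This is the \emph{valuative Kato-Nakayama space} of Kato and Usui \cite[Section 3.6]{KU}. Our main result answers question (1).

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
Let $f\colon X\to Y$ be any morphism of separated fine saturated log schemes of finite type over $\bC$. There are a log modification $Y'\to Y$ and a finite partition of $Y'$ into locally closed subvarieties $S$ with the following property. For every sufficiently fine log modification $X'$ of $X\times_YY'$, the map $X'_{\log}\to Y'_{\log}$ is a fiber bundle over each $S_{\log}$. The same holds for $\vl X\to Y'_{\log}$.
\end{introthm}

For trivial log structures this is the Thom--Verdier theorem. The strata are algebraic, so local triviality holds along the whole of each torus that lies over a point of $Y'$. For example, $\vl X\to S^1$ is a fiber bundle for \emph{every} such $X$ over the standard log point. The trivializations come from automorphisms of the log topological space $X'_\tp$, so they also act on its root stacks (Remark \ref{rmk:top}).

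The next two theorems answer question (2).

\begin{introthm}[Theorem \ref{thm:polyhedron}]\label{thm:B}
If $X$ is proper over $\bC$, then $\vl X$ is homeomorphic to $X'_{\log}$ for some log modification $X'\to X$. In particular it is a finite polyhedron.
\end{introthm}

\begin{introthm}[Theorems \ref{thm:ehresmann} and \ref{thm:converse}]\label{thm:C}
Let $f\colon X\to Y$ be a morphism of fine saturated log analytic spaces. If $f$ is log smooth, then $\vl f$ is a topological submersion whose fibers are manifolds with boundary, and it is a fiber bundle when $f$ is also proper. Conversely, if $X$ and $Y$ are log smooth over $\bC$ and $\vl f$ is a topological submersion, then $f$ is log smooth.
\end{introthm}

Let us say a word about the proofs. Theorems \ref{thm:A} and \ref{thm:B} rest on a stratification theory for log schemes. We impose Verdier's regularity condition on the \emph{log} tangent spaces of the strata. A log scheme usually has no such stratification, but we prove that it acquires one after a log modification (Theorem \ref{thm:regular}). On a regularly stratified log scheme there are enough log vector fields with continuous flows, and these flows act on the log topological space. Theorem \ref{thm:C} is proved separately, with a moment map that involves all monomials at once.

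Several ideas come from earlier work. The regularity condition, the rugose vector fields that go with it, and the use of resolution to prove that the condition is generic are adapted from \cite{V}. The principle that a map becomes equisingular after a modification of its target is due to Sabbah \cite{Sa}; here the relevant map is a chart. Lemma \ref{lem:closure} is a form of Tevelev's tropical compactification \cite{Te}. Relative moment maps are the main tool of \cite{NO}. Infinite towers of real oriented blow-ups whose limit is a manifold appear, for H\'enon maps, in \cite{HPV}.

\subsection*{Outline}

Section \ref{sec:prelim} collects what we need about log modifications and strata. In Section \ref{sec:regular} we define regular stratifications, prove that they exist, and construct flows. Section \ref{sec:main} begins with the two counterexamples and then proves Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:polyhedron} and \ref{sec:smooth}.

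\subsection*{Notations and conventions}

We refer to \cite{K} for log geometry. From now on a \emph{log scheme} is a separated algebraic space of finite type over $\bC$ with a fine saturated log structure $\alpha\colon M\to\cO_X$. Log analytic spaces are Hausdorff, fine and saturated, and fibered products are taken in the fine saturated category. Subspaces carry the induced log structure. Points are complex points and neighborhoods are classical, while closed and constructible subsets of a log scheme are understood in the Zariski sense.

We write $\underline X$ for the underlying space, $\Omega^1_X$ for the sheaf of log differentials, and $T_xX$ for the dual of its fiber at $x$. A function on $X$ is $C^\infty$ if it is locally the restriction of a $C^\infty$ function on an ambient manifold. Fiber bundles are locally trivial, and may have empty fibers.

For a fine saturated monoid $P$ we put $\bA_P=\Spec\bC[P]$ and $\sigma_P=\Hom(P,(\bR_{\geq0},+))$. The torus of $\bA_P$ is $G$, with Lie algebra $\fg=\Hom(P^\gp,\bC)$. The cone of the monoid $\oM_x$ is $\sigma_x$. The non-negative part of a toric variety $Z$ is $Z^{\geq0}$.

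\section{Log modifications and strata}\label{sec:prelim}

\subsection{Log modifications}

Let $P$ be sharp. A finite rational subdivision $\Sigma$ of $\sigma_P$ gives a proper birational toric morphism $\bA_\Sigma\to\bA_P$. A \emph{log modification} of $X$ is a morphism $X'\to X$ that \'etale locally on $X$ has the form $X_\Sigma=X\times_{\bA_P}\bA_\Sigma$, for a chart $X\to\bA_P$. Log modifications are proper, surjective, log \'etale monomorphisms. They are stable under composition and base change, and a morphism between two log modifications of $X$ is again one. Since Kato-Nakayama spaces commute with strict base change,
\begin{equation}\label{eq:local}
X_{\Sigma,\log}=X\times_{\bA_P}\bigl(\bA_\Sigma^{\geq0}\times\Hom(P,S^1)\bigr)=X_{\log}\times_{\bA_P^{\geq0}}\bA_\Sigma^{\geq0}.
\end{equation}

A morphism $f$ is \emph{exact} if and only if $\sigma_x\to\sigma_{f(x)}$ is surjective for all $x$. The next lemma is well known in various forms (compare \cite[Appendix]{IKN}).

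\begin{lemma}\label{lem:tower}
Every log scheme $X$ has a tower of log modifications $\cdots\to X^{(2)}\to X^{(1)}\to X$, compatible with strict base change, with the following properties.
\begin{enumerate}[\upshape (1)]
\item Every log modification of $X$ is dominated by $X^{(k)}$ for $k\gg0$.
\item For every $f\colon X\to Y$, the morphism $X\times_YY^{(k)}\to Y^{(k)}$ is exact for $k\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonzero face $\tau$ of a cone $\sigma$, let $b_\tau$ be the sum of the primitive generators of its rays. The $b_\tau$ along a flag of faces span a simplex of the barycentric subdivision, on which we use the dual coordinates $c_\tau$. Let $\sigma^{(k)}$ be obtained by cutting each simplex along all hyperplanes $\sum a_\tau c_\tau=0$ with $a_\tau\in\bZ\cap[-k,k]$. This is compatible with faces and isomorphisms of cones, so it defines $X^{(k)}$. Any subdivision of $\sigma$ is described by finitely many rational half-spaces, and so is refined by $\sigma^{(k)}$ for $k\gg0$. This gives (1).

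There are finitely many maps $f\colon\sigma_x\to\sigma_{f(x)}$ up to isomorphism. For $k\gg0$ the image of every face $\sigma'$ of every $\sigma_x$ is a union of cones of $\sigma_{f(x)}^{(k)}$. The cones of $X\times_YY^{(k)}$ are the $\sigma'\cap f^{-1}\tau$ with $\tau\in\sigma_{f(x)}^{(k)}$. The image $f(\sigma')\cap\tau$ is a convex union of faces of $\tau$, hence a face. This gives (2).
\end{proof}

Thus $\vl X=\varprojlim_kX^{(k)}_{\log}$. This formula also defines $\vl X$ for log analytic spaces, where the lemma holds locally. The construction is functorial, commutes with strict base change, and turns log modifications into homeomorphisms. The projection $\vl X\to X$ is proper.

\subsection{Strata}

\begin{definition}
A \emph{stratum} of $X$ is a smooth connected locally closed subspace $B$ on which the rank of $\oM^\gp$ is constant. A \emph{stratification} is a finite partition into strata that can be numbered so that each $B_1\cup\dots\cup B_i$ is closed.
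\end{definition}

Any finitely many constructible subsets are unions of strata for some stratification. Locally, a stratum $B$ is the product of $\underline B$ and a log point. So $\Omega^1_B$ is locally free, and the subspace $T_bB\subseteq T_bX$ sits in an exact sequence
\begin{equation}\label{eq:residual}
0\to\Hom(\oM_b^\gp,\bC)\to T_bB\to T_b\underline B\to0.
\end{equation}
We call the vectors in the kernel \emph{residual}. An exact morphism is surjective on residual vectors. Locally, a section of $M_B$ is either invertible or sent to $0$ in $\cO_B$. Hence for every $f\colon X\to Y$ the rank of $\oM_Y^\gp$ is constant on $f(B)$.

The \emph{log dimension} of $B$ is $\ldim B=\dim T_bB$. For a constructible set $W$, we let $\ldim W$ be the largest log dimension of a stratum contained in $W$.

Let $\pi\colon X'\to X$ be a log modification. The connected components of the loci of constant rank in $\pi^{-1}B$, with their reduced structure, are \'etale locally of the form $\underline B\times O$, for torus orbits $O$ of some $\bA_\Sigma$. So they are strata $B'$ with $\ldim B'=\ldim B$. We call them the \emph{induced strata}. Since $\pi$ is log \'etale we have $\Omega^1_{X'}=\pi^*\Omega^1_X$, and comparing dimensions gives
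\begin{equation}\label{eq:same}
T_{b'}B'=T_{\pi(b')}B.
\end{equation}
A stratification of $X$ induces one of $X'$, and $\ldim\pi^{-1}W=\ldim W$ for constructible $W$.

\subsection{Local models}\label{sec:models}

\'Etale locally, $X$ is a strict closed subscheme of $V=\bA_P\times\Omega$, where $P$ is sharp and $\Omega$ is a smooth affine variety with trivial log structure. The log tangent bundle of $V$, and of every $V_\Sigma$, is $\fg\oplus T\Omega$.

A stratum $B\subseteq V$ lies in $O\times\Omega$ for a single orbit $O$. Let $\widehat B\subseteq G\times\Omega$ be its preimage under the canonical projection $G\times\Omega\to O\times\Omega$. This is a smooth variety of dimension $\ldim B$, on which the log structure is trivial. If $\hat b\in\widehat B$ projects to $b$, then
\begin{equation}\label{eq:hat}
T_{\hat b}\widehat B=T_bB\quad\text{in }\fg\oplus T\Omega,
\end{equation}
since both sides are the preimage of $T_b\underline B\subseteq TO\oplus T\Omega$. Moreover, \emph{every point of $V_\Sigma$ over $b$ is a limit of points $\hat b$ that project to $b$}. Indeed, over the affine toric open set with closed orbit $O$, the variety $\bA_\Sigma$ is the product of $O$ and a toric variety, and the torus is dense in the latter.

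By resolving the closure of $\widehat B$ we obtain a proper morphism $E\to V$, where $E$ is smooth and carries the log structure of a simple normal crossings divisor $D$, and $E\setminus D$ maps isomorphically onto a dense Zariski open subset of $\widehat B$. We can arrange that finitely many given regular functions on $V$ are each either zero or invertible on $E\setminus D$. The monomials are invertible on $E\setminus D$, so $E\to V$ is a morphism of log schemes. Put $E_\Sigma=E\times_VV_\Sigma$. It is log smooth, and its image in $V_\Sigma$ is closed and contains the preimage of $B$.

Taking a closure can raise the log dimension, as for a line through the origin of $\bA_{\bN^2}$. After a modification this no longer happens.

\begin{lemma}\label{lem:closure}
Let $W\subseteq X$ be constructible. For $k\gg0$, the closure of the preimage of $W$ in $X^{(k)}$ has log dimension $\ldim W$.
\end{lemma}

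\begin{proof}
We may assume that $W=B$ is a stratum in a local model. For $\Sigma=\sigma_P^{(k)}$ and $k\gg0$ the morphism $E_\Sigma\to V_\Sigma$ is exact. So the rank of the log structure at the image of a point is at most the rank at that point. Hence the image has log dimension at most $\ldim E_\Sigma=\dim\widehat B=\ldim B$.
\end{proof}

\section{Regular stratifications of log schemes}\label{sec:regular}

\subsection{The regularity condition}

Near a point of $X$ choose an embedding in $\bC^N$ and generators $\omega_1,\dots,\omega_m$ of $\Omega^1_X$. We call this a \emph{frame}. It gives a distance $|a-b|$ between points, and embeddings $T_xX\subseteq\bC^m$.

\begin{definition}
A pair of strata $(A,B)$ is \emph{regular} at $a_0\in A$ if there is a constant $C$ such that
\begin{equation}\label{eq:w}
\dist(u,T_bB)\leq C\,|u|\,|a-b|
\end{equation}
for all $a\in A$ and $b\in B$ near $a_0$, and all $u\in T_aA$. A stratification is regular at $a_0\in A$ if all its pairs $(A,B)$ are. It is \emph{regular} if this holds at every point.
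\end{definition}

Two embeddings give locally equivalent distances, and two systems of generators are related by holomorphic matrices, which are locally Lipschitz. So the condition does not depend on the frame. The pair $(A,A)$ is always regular. For trivial log structures \eqref{eq:w} is Verdier's condition (w). In general $u$ may be residual, and then the condition restricts the way in which $B$ approaches the deeper strata of the log structure.

Regularity passes to locally closed unions of strata. It is also \emph{preserved by log modifications} $\pi$: if $(A,B)$ is regular at $\pi(a')$, then every pair $(A',B')$ of induced strata with $a'\in A'$ is regular at $a'$. This follows from \eqref{eq:same}, because $\pi$ is locally Lipschitz.

\subsection{Existence}

\begin{proposition}\label{prop:generic}
Let $A$ and $B$ be strata of $X$. For $k\gg0$ the preimage of $A$ in $X^{(k)}$ contains a constructible set $R$ with $\ldim R<\ldim A$, such that every pair $(A',B')$ of induced strata is regular at all points of $A'\setminus R$.
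\end{proposition}

\begin{proof}
A proper closed subset of $A$ has smaller log dimension, so we may pass to an \'etale neighborhood of the generic point of $A$. Choose a chart whose monoid $P$ is the stalk of $\oM$ along $A$. We may then assume that $X\subseteq V=\bA_P\times\Omega$, that $(y_1,\dots,y_n,z_1,\dots,z_l)$ are \'etale coordinates on $\Omega$, and that $A=\{0\}\times\{z=0\}$, where $0$ is the vertex of $\bA_P$. In the log tangent bundle $\fg\oplus\bC^n\oplus\bC^l$, the tangent spaces of $A$ and of its induced strata all equal $\fg\oplus\bC^n\oplus0$.

Construct $E\to V$ from $B$ as in Section \ref{sec:models}, with each $z_j$ zero or invertible on $E\setminus D$. For $\Sigma=\sigma_P^{(k)}$ and $k\gg0$, the morphism
$$
g\colon E_\Sigma\to\bA_\Sigma\times\bA^n
$$
given by the chart and by $y$ is exact. Let $\Delta$ be the set of images of the points where $g$ is not surjective on log tangent spaces. By exactness and \eqref{eq:residual}, surjectivity holds wherever a stratum of $E_\Sigma$ maps submersively, in the ordinary sense, to a stratum $O\times\bA^n$. By generic smoothness, the constructible set $\Delta$ is therefore nowhere dense in every $O\times\bA^n$. The strata induced from $A$ are \'etale over such strata $O\times\bA^n$. So the set $R$ of points over $A$ that map into $\Delta$ has $\ldim R<\ldim A$.

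Let $a_0\notin R$ lie over $A$, and let $e\in E_\Sigma$ map to $a_0$. Then $g$ is surjective on log tangent spaces at $e$. Near $e$ we can therefore lift the constant vectors $u\in\fg\oplus\bC^n$ to holomorphic log vector fields $\tilde u$, linearly in $u$. If $z_j$ is not zero on $E$, it is a section of the log structure, so $\dlog z_j$ is a holomorphic log form. In either case
$$
|dz_j(\tilde u)|\leq C\,|u|\,|z_j|
$$
near $e$. At a point $\hat b\in E\setminus D$ the vector $\tilde u=(u,dz(\tilde u))$ is tangent to $\widehat B$. Hence
\begin{equation}\label{eq:estimate}
\dist\bigl((u,0),T_{\hat b}\widehat B\bigr)\leq C\,|u|\,|z(\hat b)|.
\end{equation}
Since $E_\Sigma\to V_\Sigma$ is proper, there is an open neighborhood $U$ of $a_0$ in $V_\Sigma$ such that \eqref{eq:estimate} holds on $(E\setminus D)\cap U$ with a single constant. By continuity it holds on $\widehat B\cap U$.

Now let $b\in U$ lie in a stratum $B'$ induced from $B$. By Section \ref{sec:models} and \eqref{eq:same}, it is a limit of points $\hat b$ with $T_{\hat b}\widehat B=T_bB'$. So $\dist((u,0),T_bB')\leq C|u||z(b)|$. For every $a$ over $A$ we have $z(b)=z(b)-z(a)$, and $z$ is locally Lipschitz. This is \eqref{eq:w}.
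\end{proof}

\begin{theorem}\label{thm:regular}
Every log scheme $X$ has a log modification that admits a regular stratification. One can require that the preimages of finitely many given constructible subsets of $X$ be unions of strata.
\end{theorem}

\begin{proof}
Suppose that $Z\subseteq X$ is closed with $\ldim Z\leq d$, and that $X\setminus Z$ has a regular stratification compatible with the given subsets. At the start $Z=X$. We show that after a log modification the same holds with $d-1$ in place of $d$. The process ends when $Z$ is empty.

Stratify $Z$ compatibly with the given subsets, to get a stratification of $X$. Apply Proposition \ref{prop:generic} to all pairs $(A,B)$ with $A\subseteq Z$. After a modification, the induced stratification is regular outside a constructible set $R$ with $\ldim R<d$. By Lemma \ref{lem:closure}, after a second modification the closure $Z'$ of the preimage of $R$ also has $\ldim Z'<d$. The induced stratification, restricted to the complement of $Z'$, is regular.
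\end{proof}

\subsection{Rugose log vector fields}

Fix a regular stratification of $X$, and write $T_x$ for the log tangent space of the stratum through $x$. Following \cite{V}, a function $\varphi$ is \emph{rugose} if it is $C^\infty$ on each stratum, and if for each point $a_0$ of a stratum $A$ there is a $C$ with
$$
|\varphi(a)-\varphi(b)|\leq C|a-b|\qquad\text{for all $a\in A$ and $b\in X$ near $a_0$.}
$$
Rugose functions are continuous. They form a sheaf of rings that contains the $C^\infty$ functions and the inverses of its nowhere vanishing sections.

A \emph{rugose field} $v$ assigns to each $x$ a vector $v(x)\in T_x$, in such a way that $\omega(v)$ is rugose for all local holomorphic log forms $\omega$. It is enough to check this on a frame. Rugose fields can be patched by $C^\infty$ partitions of unity, and they pull back along log modifications.

\begin{lemma}\label{lem:extend}
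Let $U$ be an open set with a frame, and let $F\subseteq U$ be a relatively closed subset that is the trace of a union of strata. Every rugose field on $F$ extends to $U$. In particular, every vector in $T_x$ is the value of a rugose field defined near $x$.
\end{lemma}

\begin{proof}
We may assume $F\neq\emptyset$. Adding the strata in order, it suffices to extend $v$ to a closed set $F\cup B$, where $B$ is the trace of one stratum. Choose a locally finite $C^\infty$ partition of unity $(\chi_\nu)$ on $B$, with $\chi_\nu$ supported in a ball of center $b_\nu\in B$ and radius $\frac12\dist(b_\nu,F)$. Choose $a_\nu\in F$ with $|a_\nu-b_\nu|\leq2\dist(b_\nu,F)$. If $\chi_\nu(b)\neq0$, then $|a_\nu-a|\leq6|a-b|$ for all $a\in F$.

Let $v(b)$ be the orthogonal projection of $\sum\chi_\nu(b)v(a_\nu)$ to $T_b$. This is $C^\infty$ on $B$. Let $a_0\in F$ lie in the stratum $A$. For $a\in A$ and $b\in B$ near $a_0$,
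$$
|v(b)-v(a)|\leq\sum_\nu\chi_\nu(b)\,|v(a_\nu)-v(a)|+\dist(v(a),T_b)\leq C|a-b|,
$$
by rugosity on $F$ and by \eqref{eq:w}. For the last statement, take $U$ so small that the stratum of $x$ is closed in it, and first extend the vector along that stratum.
\end{proof}

By \eqref{eq:residual}, a rugose field gives an ordinary vector field on each stratum. Its integral curves are the $\gamma$ with $\frac{d}{ds}h(\gamma)=dh(v)$ for all local holomorphic functions $h$. A local section $m$ of $M$ gives a continuous function $\arg m$ on $X_{\log}$, with values in $\bR/2\pi\bZ$.

\begin{lemma}\label{lem:flow}
Let $v$ be a rugose field on $X$, and assume that every integral curve defined on a bounded interval stays in a compact subset of $X$. Then $v$ generates a continuous flow $\phi\colon\bR\times X\to X$ that preserves the strata. It has a unique continuous lift to $X_{\log}$ along which
\begin{equation}\label{eq:arg}
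\tfrac{d}{ds}\arg m=\im\,(\dlog m)(v)
\end{equation}
for all local sections $m$ of $M$. The flow lifts compatibly to $X'_{\log}$ for all log modifications $X'$, and hence to $\vl X$. The same holds for time-dependent fields $\sum c_i(s)v_i$, with $v_i$ rugose and $c_i$ of class $C^\infty$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a maximal integral curve in a stratum $B$, and suppose that it ends at a finite time $s_0$. Its speed is bounded, so it converges to a point $a_0$ of some stratum $A$. Let $\beta$ be the integral curve in $A$ with $\beta(s_0)=a_0$. Rugosity gives
\begin{equation}\label{eq:gronwall}
|\dot\gamma-\dot\beta|\leq C|\gamma-\beta|
\end{equation}
near $s_0$. By Gronwall's inequality $\gamma=\beta$ there, which contradicts maximality. So the flow exists for all times. Inequality \eqref{eq:gronwall} holds near each point of any integral curve $\beta$, for all integral curves $\gamma$. Hence the flow is continuous.

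Let $c\colon U\to\bA_P$ be a chart. Define $\delta\colon U\to\fg$ by $\delta(x)(m)=(\dlog m)(v(x))$ for $m\in P$, and for small $s$ put
$$
g_s(x)=\exp\int_0^s\delta(\phi_tx)\,dt\ \in G.
$$
Since $d\alpha(m)=\alpha(m)\dlog m$, we have $c(\phi_sx)=g_s(x)\,c(x)$. So $(x,q)\mapsto(\phi_sx,g_s(x)q)$ is a continuous local flow on $U_{\log}=U\times_{\bA_P}(\bA_P)_{\log}$. It satisfies \eqref{eq:arg} for $m\in P$ and for units, hence for all $m$. Equation \eqref{eq:arg} determines the lift, so these local flows glue.

For a log modification we apply this to the pullback of $v$, which satisfies the same hypothesis by properness. The proof for time-dependent fields is identical.
\end{proof}

By \eqref{eq:arg}, if $df$ sends a field $v$ to a field $\xi$, then $f_{\log}$ intertwines their flows.

\begin{remark}\label{rmk:top}
The formula $m\mapsto m\cdot\exp\int_0^s(\dlog m)(v)\circ\phi_t\,dt$, for small $s$, makes $\phi_s$ an automorphism of the log topological space $X_\tp$ of \cite{TV}. The unit that appears is in general only continuous. By \cite{TV}, the space $X_{\log}$, the topological root stacks, and the comparison map of \cite{CSST} between them are all constructed from $X_\tp$. So the flow acts on all of them compatibly.
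\end{remark}

\section{Log morphisms as stratified fiber bundles}\label{sec:main}

\subsection{Two examples}\label{sec:examples}

We first show that the source must be modified, even for exact morphisms of relative dimension one.

\begin{example}\label{ex:family}
Let $Y=\bA^1\setminus\{0,1\}$, with coordinate $\lambda$ and trivial log structure, and let
$$
X=\{(x_2-x_1)(x_2-\lambda x_1)=0\}\subseteq\bA_{\bN^2}\times Y.
$$
The fiber of $X_{\log}$ over $\lambda$ is a $2$-torus with two half-cylinders attached, along the circles $\arg x_2-\arg x_1=0$ and $\arg x_2-\arg x_1=\arg\lambda$. Its set of non-manifold points is connected if $\lambda\in\bR_{>0}$, and disconnected otherwise. So $X_{\log}\to Y$ is not a fiber bundle over any non-empty Zariski open set.
\end{example}

\begin{example}\label{ex:point}
Let $\bA_P$ be the normal toric hypersurface $x_1y_1=t\,x_2y_2$ in $\bA^5$. Let $X\subseteq\bA_P$ be the union of the lines
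$$
\{x_1=x_2,\ y_1=y_2=t=0\}\quad\text{and}\quad\{y_1=y_2,\ x_1=x_2=t=0\}.
$$
The monomial $t$ maps $X$ to the standard log point. Put $a=\arg x_1-\arg x_2$ and $b=\arg y_1-\arg y_2$, so that $\arg t=a+b$. Then $X_{\log}$ is a $4$-torus with two half-cylinders attached along the subtori $a=0$ and $b=0$. The fiber over $\theta\in S^1$ is $(S^1)^2\times\Gamma_\theta$, where $\Gamma_\theta$ is the circle $a+b=\theta$ with half-lines attached at $(0,\theta)$ and $(\theta,0)$. Its set of non-manifold points is connected only for $\theta=0$. So $X_{\log}\to S^1$ is not a fiber bundle.
\end{example}

\subsection{The case of a single stratum}

In this subsection $S$ is a log scheme that consists of one stratum, and $TS$ is its log tangent bundle.

\begin{definition}\label{def:tame}
A morphism $f\colon X\to S$ is a \emph{tame submersion} if there are a regular stratification of $X$ and a $C^\infty$ function $\rho\colon X\to\bR$ such that:
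\begin{enumerate}[\upshape (1)]
\item the map $(f,\rho)\colon X\to S\times\bR$ is proper;
\item for every compact set $K\subseteq TS$ there is a $C$ such that, for all $x\in X$, every $u\in K\cap T_{f(x)}S$ has a lift $\tilde u\in T_x$ with $|d\rho(\tilde u)|\leq C$.
\end{enumerate}
\end{definition}

If $f$ is proper one can take $\rho=0$, and then (2) only asks that each $T_x\to T_{f(x)}S$ be surjective. The following is the log version of Thom's first isotopy lemma.

\begin{proposition}\label{prop:isotopy}
If $f\colon X\to S$ is a tame submersion, then $X_{\log}\to S_{\log}$ and $\vl X\to S_{\log}$ are fiber bundles. They have local trivializations that preserve the preimages of the strata of $X$.
\end{proposition}

\begin{proof}
Let $\xi$ be a compactly supported $C^\infty$ section of $TS$, and let $C$ be the constant in (2) for $K=\xi(\supp\xi)$. We claim that there is a rugose field $v$ on $X$ with $df(v)=\xi\circ f$ and $|d\rho(v)|\leq C+1$. Both conditions are preserved by partitions of unity, so we may work near a point $x$.

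By Lemma \ref{lem:extend} there are rugose fields $v_0,w_1,\dots,w_p$ near $x$ such that $v_0(x)$ lifts $\xi(f(x))$ with $|d\rho(v_0(x))|\leq C$, and the $df(w_i(x))$ form a basis of $T_{f(x)}S$. Near $x$ there are unique functions $c_i$ for which $v=v_0+\sum c_iw_i$ lifts $\xi$. They are rugose by Cramer's rule, and they vanish at $x$. Since $d\rho(v)$ is continuous, the bound holds near $x$. This proves the claim.

Along an integral curve of $v$ on a bounded interval, $\rho$ is bounded and $f$ stays in a compact set. By (1), Lemma \ref{lem:flow} applies to $v$.

The space $S_{\log}$ is a manifold, locally $\underline S\times\Hom(\oM_S,S^1)$. By \eqref{eq:arg}, each of its tangent vectors comes from a vector in $TS$. Given $q\in S_{\log}$, choose $\xi_1,\dots,\xi_n$ as above that give a basis of the tangent space at $q$. Let $\psi^i$ be their flows on $S_{\log}$, and let $\phi^i$ be the flows of their lifts, on $X_{\log}$ or on $\vl X$. Then $t\mapsto\psi^1_{t_1}\cdots\psi^n_{t_n}(q)$ is a homeomorphism from a neighborhood $W$ of $0\in\bR^n$ to a neighborhood $W'$ of $q$. If $F$ is the fiber over $q$, the map
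$$
(t,p)\longmapsto\phi^1_{t_1}\cdots\phi^n_{t_n}(p)
$$
is a homeomorphism from $W\times F$ to the preimage of $W'$. Its inverse is given by the reverse flows.
\end{proof}

\begin{lemma}\label{lem:stable}
A tame submersion $X\to S$ remains one after any of the following operations: restriction to a dense Zariski open subset of $S$; composition with a log modification of $X$; base change to an induced stratum $S'$ of a log modification $\widetilde S\to S$.
\end{lemma}

\begin{proof}
Use the induced stratification and the pullback of $\rho$. By \eqref{eq:same} the tangent spaces do not change. In the last case, $X\times_SS'$ is a locally closed union of induced strata of the log modification $X\times_S\widetilde S$, because the rank of $\oM^\gp_{\widetilde S}$ is constant on the image of each stratum. The map $X\times_S\widetilde S\to\widetilde S\times\bR$ is proper, and so is its base change to $S'\times\bR$.
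\end{proof}

\begin{lemma}\label{lem:generic}
Let $f\colon X\to S$ be exact, and let $X$ be regularly stratified. Then $f$ is a tame submersion, for this stratification, over a dense Zariski open subset of $S$.
\end{lemma}

\begin{proof}
Embed $\underline X$ as an open subspace of a space $\overline X$ proper over $\underline S$ \cite{CLO}. We do not need to extend the log structure. Let $g_{\nu j}$ be local generators of the ideal $I$ of $\overline X\setminus\underline X$, and let $(\chi_\nu)$ be a subordinate $C^\infty$ partition of unity. Then
$$
\rho=\log\sum_\nu\chi_\nu\sum_j|g_{\nu j}|^2
$$
satisfies (1).

For each stratum $B$, choose a smooth $\widetilde B$, proper over $\overline X$, that contains $\underline B$ as the complement of a normal crossings divisor $D$ and on which $I$ becomes invertible. Locally on $\widetilde B$, the function $\rho$ is the logarithm of the absolute value of a monomial in the equations of $D$, plus a $C^\infty$ function. So $d\rho$ extends continuously to the vector bundle $T\widetilde B(-\log D)$.

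By generic smoothness, applied to $\widetilde B$ and to the strata of $D$, this bundle surjects onto the pullback of $T\underline S$ over a dense Zariski open set $S^\circ$. Since $\widetilde B\to\underline S$ is proper, the vectors in a compact subset of $T\underline S^\circ$ have lifts to $T\underline B$, at every point above them, on which $d\rho$ is uniformly bounded.

Given $u\in T_{f(x)}S^\circ$, lift its ordinary part in this way, and choose a preimage in $T_x$. The image of that preimage differs from $u$ by a residual vector. By exactness we can correct it by a residual vector at $x$, and $d\rho$ vanishes on those. This proves (2).
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:main}
Let $f\colon X\to Y$ be a morphism of log schemes. There are a log modification $Y'\to Y$ and a stratification of $Y'$ such that, for every sufficiently fine log modification $X'$ of $X\times_YY'$ and every stratum $S$, the morphism $X'\times_{Y'}S\to S$ is a tame submersion.

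Consequently $X'_{\log}\to Y'_{\log}$ and $\vl X\to Y'_{\log}$ are fiber bundles over each $S_{\log}$. Given finitely many constructible subsets of $X$, one can arrange that the local trivializations preserve their preimages.
\end{theorem}

\begin{proof}
Call a stratum $S$ of a log modification of $Y$ \emph{good} if $X\times_YS$ has a log modification that is a tame submersion over $S$, for a stratification compatible with the given subsets. By Lemma \ref{lem:stable}, dense Zariski open subsets of good strata are good, and so are strata induced from good ones.

Let $S$ be any stratum of $Y$. We claim that for $k\gg0$ every induced stratum $S'\subseteq Y^{(k)}$ has a good dense open subset. By Theorem \ref{thm:regular}, $X\times_YS$ has a regularly stratified log modification $X_1$. For $k\gg0$ the morphism $X_1\times_SS^{(k)}\to S^{(k)}$ is exact. So $X_1\times_SS'\to S'$ is exact with regularly stratified source, and Lemma \ref{lem:generic} proves the claim.

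Now suppose that $Z\subseteq Y$ is closed with $\ldim Z\leq d$, and that $Y\setminus Z$ is stratified by good strata. At the start $Z=Y$. Stratify $Z$ and apply the claim to its strata. After a modification of $Y$, all induced strata become good once we remove from them closed subsets whose union $R$ has $\ldim R<d$. By Lemma \ref{lem:closure}, after a second modification the closure $Z'$ of the preimage of $R$ has $\ldim Z'<d$, and its complement is stratified by good strata. By descending induction on $d$ we reach a modification $Y'$ that is stratified by good strata.

For each of the finitely many strata $S$ of $Y'$, the restriction of $(X\times_YY')^{(k)}$ to $S$ is $(X\times_YS)^{(k)}$. For $k\gg0$ it dominates the modification that makes $S$ good. By Lemma \ref{lem:stable}, every $X'$ that dominates $(X\times_YY')^{(k)}$ has the required property. The rest follows from Proposition \ref{prop:isotopy}.
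\end{proof}

If $\oM_Y^\gp$ has rank at most one everywhere, then $Y$ has no non-trivial log modifications. This gives the statements that fail in Examples \ref{ex:point} and \ref{ex:family}.

\begin{corollary}
Let $X$ be any log scheme over the standard log point. Then $\vl X\to S^1$ is a fiber bundle, and so is $X'_{\log}\to S^1$ for every sufficiently fine log modification $X'$ of $X$.
\end{corollary}

\begin{corollary}
Let $X\to Y$ be a morphism of log schemes, where $Y$ has trivial log structure. Then $\vl X\to Y$ is a fiber bundle over each stratum of an algebraic stratification of $Y$. In particular, the spaces $\vl{(X_y)}$ fall into finitely many homeomorphism types.
\end{corollary}

\section{The valuative Kato-Nakayama space as a polyhedron}\label{sec:polyhedron}

\begin{theorem}\label{thm:polyhedron}
Let $X$ be a log scheme that is proper over $\bC$. Then $\vl X$ is homeomorphic to $X'_{\log}$ for some log modification $X'\to X$.
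\end{theorem}

The space $X'_{\log}$ is compact and semialgebraic, so it is a finite polyhedron. We will show that from some stage on, the maps in a cofinal tower are uniform limits of homeomorphisms.

By Theorem \ref{thm:regular} we may assume that $X$ is regularly stratified. By \cite[Section 4]{ACMW}, after a further log modification there is a strict morphism $X\to[\bA^n/\bG_m^n]$, given by line bundles with sections $(L_i,x_i)$. Each $D_i=\{x_i=0\}$ is a union of strata.

Choose $C^\infty$ hermitian metrics on the $L_i$. A local trivialization of $L_i$ turns $x_i$ into a section $\tilde x_i$ of $M$, with $|x_i|=e^{h_i}|\alpha(\tilde x_i)|$. The real linear forms
$$
\lambda_i=\re\dlog\tilde x_i+dh_i
$$
on log tangent vectors do not depend on the trivialization, and $\lambda_i=d\log|x_i|$ away from $D_i$. If $w$ is a local embedding of $X$ in $\bC^N$, then $(w,\arg\tilde x_1,\dots,\arg\tilde x_n)$ is a local embedding of $X_{\log}$. We measure speeds and distances in the compact space $X_{\log}$ with finitely many of these.

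\subsection{Transport towards the boundary}

\begin{lemma}\label{lem:radial}
After rescaling the metrics by a constant, there are $c>0$ and rugose fields $v_1,\dots,v_n$ on $X$ such that:
\begin{enumerate}[\upshape (1)]
\item $\lambda_j(v_i)=\delta_{ij}$ wherever $|x_i|<2$ and $|x_j|<2$;
\item the flow of $v_i$ on $X_{\log}$ has speed $O(|x_i|^c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work on a small semialgebraic neighborhood $U$ of a point $x$. Let $I=\{i:x\in D_i\}$, and use an algebraic frame with generators $\dlog\tilde x_i$, for $i\in I$, and $dw_1,\dots,dw_N$. Fix $i\in I$. At the points of $D_i$ the constant vector $e_i\in\bC^I\oplus0$ is residual, so it is tangent to the strata.

The function $b\mapsto\dist(e_i,T_b)$ is semialgebraic. By \eqref{eq:w} it tends to zero when $b$ tends to a point of $D_i$. On a compact semialgebraic neighborhood of $x$, its supremum over $\{|\alpha(\tilde x_i)|\leq s\}$ is therefore a semialgebraic function of $s$ that tends to zero with $s$. So $\dist(e_i,T_b)\leq C|x_i|^c$ for some $0<c\leq1$.

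By Lemma \ref{lem:extend} there is a rugose field $v^0$ on $U$ that equals $e_i$ on $D_i$. On $U\setminus D_i$ the continuous function
$$
\kappa=\min\bigl(C|x_i|^c,\,|v^0-e_i|\bigr)+|x_i|
$$
is strictly larger than $\dist(e_i,T_b)$. By Lemma \ref{lem:extend} and a partition of unity there is a rugose field $v_i$ on $U\setminus D_i$ with $|v_i-e_i|<\kappa$. Extend it by $e_i$ on $D_i$. The bound $|v_i-e_i|\leq|v^0-e_i|+|x_i|$ shows that the extension is rugose. We also have $|v_i-e_i|=O(|x_i|^c)$, which gives (2).

The $i$-th row of the matrix $\Lambda=(\lambda_j(v_i))_{i,j\in I}$ is $e_i+O(|x_i|^c)$. After shrinking $U$, the same is true for $\Lambda^{-1}=1+(1-\Lambda)\Lambda^{-1}$. Replacing $v_i$ by $\sum_k(\Lambda^{-1})_{ik}v_k$ therefore preserves (2), and gives $\lambda_j(v_i)=\delta_{ij}$ for $i,j\in I$. For $i\notin I$ put $v_i=0$.

Cover $X$ by finitely many such $U$, on each of which $|x_j|\geq\varepsilon>0$ for $j\notin I$, and patch with a partition of unity. Then (1) holds wherever $|x_i|,|x_j|<\varepsilon$. Finally rescale so that $\varepsilon=2$.
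\end{proof}

Define $r\colon X_{\log}\to[0,1]^n$ by $r_i=\min(|x_i|,1)$. For $r',r''\in[0,1]^n$ write $r'\sim r''$ if they lie in the same open face of the cube.

\begin{lemma}\label{lem:transport}
There is a continuous map $\Psi\colon\{(p,r')\in X_{\log}\times[0,1]^n:r(p)\sim r'\}\to X_{\log}$ with
$$
r(\Psi(p,r'))=r',\qquad\Psi(\Psi(p,r'),r(p))=p,\qquad\dist(p,\Psi(p,r'))\leq C\sum_i\bigl|(r'_i)^c-r_i(p)^c\bigr|.
$$
\end{lemma}

\begin{proof}
Let $J=\{i:0<r_i(p)<1\}$. Define a path from $r(p)$ to $r'$ by $r_i(s)^c=(1-s)\,r_i(p)^c+s\,(r'_i)^c$. Let $\Psi(p,r')$ be the point reached from $p$ at time $1$ along the time-dependent field
$$
\sum_{i\in J}\frac{\dot r_i(s)}{r_i(s)}\,v_i.
$$
Along this curve $|x_j|=r_j(s)$ for $j\in J$, by Lemma \ref{lem:radial}(1). If $r_j(p)=0$, the curve stays over $D_j$. If $r_j(p)=1$, then $|x_j|$ has zero derivative whenever it is less than $2$, so it stays at least $1$. This gives the first identity. The second follows by reversing the path. By Lemma \ref{lem:radial}(2), the $i$-th term contributes a speed of at most a constant times
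\begin{equation}\label{eq:speed}
c\,|\dot r_i|\,r_i^{c-1}=\bigl|(r'_i)^c-r_i(p)^c\bigr|,
\end{equation}
which gives the estimate.

For continuity, let $(p_k,r'_k)\to(p,r')$, and let $\gamma_k$ and $\gamma$ be the corresponding curves in $X_{\log}$. For large $k$ the index set $J_k$ contains $J$. For $i\in J$ the coefficients of $v_i$ converge uniformly. For $i\in J_k\setminus J$ the quantity \eqref{eq:speed} tends to zero, since $r'_i=r_i(p)$. The curve $\gamma$ lies over a single stratum, so rugosity gives $|\dot\gamma_k-\dot\gamma|\leq C|\gamma_k-\gamma|+o(1)$ as long as $\gamma_k$ is close to $\gamma$. By Gronwall's inequality $\gamma_k\to\gamma$.
\end{proof}

\subsection{Approximation by homeomorphisms}

\begin{proof}[Proof of Theorem \ref{thm:polyhedron}]
A subdivision $\Sigma$ of $\bR^n_{\geq0}$ gives a log modification $X_\Sigma$. Let $C_\Sigma\subseteq\bA_\Sigma^{\geq0}$ be the preimage of $[0,1]^n$, and write $r$ also for the projection $C_\Sigma\to[0,1]^n$. Locally on $X$, the map $r$ differs from $(|\alpha(\tilde x_i)|)_i$ by a continuous function with values in $\bR^n_{>0}$. Translating \eqref{eq:local} by this function gives a global identification
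$$
X_{\Sigma,\log}=X_{\log}\times_{[0,1]^n}C_\Sigma.
$$

Suppose that $\Sigma$ is smooth. Then $C_\Sigma$, which is the closure of $(0,1]^n$, is the union of the unit cubes in the charts of the maximal cones. So a point of $C_\Sigma$ is a tuple of numbers $t_e\in[0,1]$, indexed by the primitive generators $e$ of the rays of $\Sigma$, such that the $e$ with $t_e<1$ span a cone. The projection is $r_i=\prod_et_e^{e_i}$. The open face containing $r(t)$ is therefore determined by the two sets
\begin{equation}\label{eq:faces}
\bigcup_{t_e=0}\supp e\qquad\text{and}\qquad\bigcup_{t_e<1}\supp e.
\end{equation}

Assume also that $\Sigma$ refines the barycentric subdivision, and let $\Sigma'$ be its star subdivision along a two-dimensional cone $\langle e,e'\rangle$. We claim that $X_{\Sigma',\log}\to X_{\Sigma,\log}$ is a uniform limit of homeomorphisms. Two vectors in a cone of the barycentric subdivision have nested supports, so we may assume that $\supp e'\subseteq\supp e$.

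We have $C_{\Sigma'}=C_\Sigma\times_{[0,1]^2}K$, where the square has coordinates $(t_e,t_{e'})$, and $K$ is the pentagon obtained by blowing up its corner $(0,0)$. For small $\varepsilon>0$ choose a homeomorphism $h_0\colon K\to[0,1]^2$ that
\begin{itemize}
\item equals the blow-down outside the preimage of $[0,\varepsilon]^2$,
\item maps the two edges of $K$ on which $t_e=0$ onto the side $t_e=0$, and
\item maps the strict transform of the side $t_{e'}=0$ onto that side.
\end{itemize}
Keeping the other coordinates fixed, $h_0$ defines a homeomorphism $h\colon C_{\Sigma'}\to C_\Sigma$. It preserves the conditions $t_e<1$, $t_{e'}<1$ and $t_e=0$. Where $t_e\neq0$, it also preserves the condition $t_{e'}=0$. Since $\supp e'\subseteq\supp e$, the sets \eqref{eq:faces} do not change. That is, $r(ht)\sim r(t)$ for all $t\in C_{\Sigma'}$. So we can define
$$
H\colon X_{\Sigma',\log}\to X_{\Sigma,\log},\qquad H(p,t)=\bigl(\Psi(p,r(ht)),\,ht\bigr).
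$$
By Lemma \ref{lem:transport} this is a homeomorphism, whose inverse is given by the same formula with $h^{-1}$. As $\varepsilon\to0$, it converges uniformly to the projection. This proves the claim.

We finish with two known results. By De Concini and Procesi \cite{DP}, given a smooth fan and any fan with the same support, finitely many star subdivisions of the first along two-dimensional cones produce a refinement of the second. So there is a sequence $\Sigma_0,\Sigma_1,\dots$ of such subdivisions, starting from the barycentric one, that eventually refines every subdivision of $\bR^n_{\geq0}$. Each $X^{(k)}$ has the form $X_\Sigma$, so $\vl X=\varprojlim_jX_{\Sigma_j,\log}$. By Brown's theorem \cite[Theorem 4]{Br}, if the maps in an inverse sequence of compact metric spaces are uniform limits of homeomorphisms, then the limit is homeomorphic to the first term. We take $X'=X_{\Sigma_0}$.
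\end{proof}

\section{Log smooth morphisms as topological submersions}\label{sec:smooth}

In this last section we work with log analytic spaces. A continuous map is a \emph{topological submersion} if every point of the source has an open neighborhood that is homeomorphic, over the target, to a product $W\times F$ with $W$ open in the target. Topological submersions are stable under composition, base change, and restriction to open subsets.

\subsection{The toric case}

For a finitely generated abelian group $L$, let $\oN(L)$ be the closure of $\Hom(L,\bR)$ in the compact space $[-\infty,\infty]^L$. Its points $\xi$ satisfy $\xi(-m)=-\xi(m)$, and $\xi(m+m')=\xi(m)+\xi(m')$ whenever the right side is defined.

Let $P$ be a fine saturated monoid. A finite set $F\subseteq P^\gp$ cuts $\sigma_P$ by hyperplanes into a subdivision $\Sigma$, and these subdivisions are cofinal. The variety $\bA_\Sigma$ is the normalization of the closure of the torus in $\bA_P\times(\bP^1)^F$, and normalization does not change the non-negative part. Taking $-\log$ of the monomials and passing to the limit, we obtain
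\begin{equation}\label{eq:toricval}
\vl{(\bA_P)}=\{\xi\in\oN(P^\gp):\xi(p)>-\infty\text{ for all }p\in P\}\times\Hom(P^\gp,S^1).
\end{equation}
The first factor is open in $\oN(P^\gp)$, since it is enough to test generators of $P$.

\begin{proposition}\label{prop:moment}
Let $L'\subseteq L$ be a subgroup, and let $d$ be the rank of $L/L'$. The restriction $\oN(L)\to\oN(L')$ is a trivial fiber bundle whose fiber is a closed $d$-ball. In particular $\oN(L)$ is a closed ball, and its interior is $\Hom(L,\bR)$.
\end{proposition}

\begin{proof}
Write $\bar m$ for the image of $m\in L$ in $W=(L/L')\otimes\bR$. Fix a norm on $L\otimes\bR$, and numbers $\varepsilon_m=\varepsilon_{-m}>0$ with $\sum_m\varepsilon_m(1+|m|)<\infty$. Then
$$
\mu(\xi)=\sum_{m\in L}\varepsilon_m\tanh(\xi(m))\,\bar m
$$
is a continuous map from $\oN(L)$ to $Z=\{\sum\varepsilon_mt_m\bar m:|t_m|\leq1\}$, a compact convex subset of $W$ with non-empty interior. By compactness, it suffices to show that $\xi\mapsto(\xi|_{L'},\mu(\xi))$ is a bijection onto $\oN(L')\times Z$.

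For surjectivity, extend a given $\xi'\in\Hom(L',\bR)$ to $\xi_0\in\Hom(L,\bR)$. The function
$$
\Phi(k)=\sum_m\varepsilon_m\log\cosh\bigl(\xi_0(m)+k(\bar m)\bigr)
$$
on $W^*$ has differential $\mu(\xi_0+k)$. It differs by a bounded amount from $\sum\varepsilon_m|k(\bar m)|$, which is the support function of $Z$. So for $z$ in the interior of $Z$, the function $\Phi(k)-k(z)$ attains a minimum, and there $\mu(\xi_0+k)=z$. Thus the image of our map is dense. It is also compact, so the map is surjective.

For injectivity, let $\xi\neq\eta$ have the same restriction to $L'$, and put $\Gamma=\{m:\xi(m)>\eta(m)\}$. This set is non-empty and disjoint from $L'$. It is closed under addition, because $\xi>-\infty$ and $\eta<\infty$ on it. Pairing $m$ with $-m$, we get
$$
\mu(\xi)-\mu(\eta)=\sum_{m\in\Gamma}c_m\bar m\qquad\text{with all }c_m>0.
$$
Suppose that this sum is zero. Then every linear form that is non-negative on the $\bar m$, for $m\in\Gamma$, vanishes on them. So the convex cone that they generate is dense in their span, and hence equal to it. Therefore some non-trivial finite combination of them, with non-negative coefficients, vanishes. The $\bar m$ are rational, so we can take the coefficients to be integers. A multiple of this combination lies in $\Gamma\cap L'$, which is a contradiction.

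Finally take $L'=0$. The set $\mu(\Hom(L,\bR))$ contains the interior of $Z$, and is open in $W$ by invariance of domain. So it is the interior.
\end{proof}

\subsection{Ehresmann's theorem and its converse}

\begin{theorem}\label{thm:ehresmann}
Let $f\colon X\to Y$ be a log smooth morphism of log analytic spaces, with $\Omega^1_{X/Y}$ of rank $d$. Then $\vl f$ is a topological submersion whose fibers are $2d$-dimensional manifolds with boundary. If $f$ is proper, then $\vl f$ is a fiber bundle.
\end{theorem}

\begin{proof}
By Kato's criterion \cite[Theorem 3.5]{K}, $X$ is locally an open subspace of $Y\times_{\bA_Q}\bA_P$, for a chart $Y\to\bA_Q$ and an injection $Q\to P$ of fine saturated monoids with $P^\gp/Q^\gp$ of rank $d$. So $\vl f$ is locally the restriction to an open subset of a base change of $\vl{(\bA_P)}\to\vl{(\bA_Q)}$. By \eqref{eq:toricval}, this map is in turn the restriction to open subsets of the product of
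$$
\oN(P^\gp)\to\oN(Q^\gp)\qquad\text{and}\qquad\Hom(P^\gp,S^1)\to\Hom(Q^\gp,S^1).
$$
The first is a bundle of $d$-balls by Proposition \ref{prop:moment}. The second is a surjection of compact Lie groups with kernel of dimension $d$. This proves the first assertion.

By Siebenmann's theorem \cite[Corollary 6.14]{Si}, a proper separated topological submersion whose fibers are manifolds with boundary is a fiber bundle. This gives the second assertion, as in \cite[Theorem 5.1]{NO}.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $f\colon X\to Y$ be a morphism of log analytic spaces that are log smooth over $\bC$. If $\vl f$ is a topological submersion, then $f$ is log smooth.
\end{theorem}

\begin{proof}
By \cite[Proposition 3.12]{K} we must show that $f$ is surjective on log tangent spaces. This is a local question, and log modifications change neither the hypothesis nor the conclusion. So we may assume that $f$ is exact.

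Suppose that surjectivity fails at $x$. Near $f(x)$ we identify $Y$ with a neighborhood of $(0,0)$ in $\bA_Q\times\bC^n$, with $Q$ sharp. By exactness the image of $T_xX$ contains all residual vectors. So it is annihilated by $dg$, for a nonzero linear function $g$ on $\bC^n$. Put $h=g\circ f$. Then the log form $dh$ vanishes at $x$. Since $g\colon Y\to\bC$ is log smooth, $\vl h\colon\vl X\to\bC$ is a topological submersion by Theorem \ref{thm:ehresmann}.

Both properties of $h$ persist on a log modification of $X$. So we may assume that $X$ is a manifold, with the log structure of a simple normal crossings divisor all of whose components pass through $x$. Let $j\colon U\to X$ be the complement of the divisor, and $Z$ the intersection of its components.

By \eqref{eq:toricval} and Proposition \ref{prop:moment}, $\vl X$ is a manifold with boundary whose interior is $U$. So for the proper projection $\tau\colon\vl X\to X$ we have $R\tau_*\bQ=Rj_*\bQ$. The constant sheaf has no vanishing cycles for a topological submersion, and vanishing cycles commute with proper direct images. Hence $\phi_h(Rj_*\bQ)=0$.

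Near $x$, the perverse sheaf $Rj_*\bQ[\dim X]$ has $\bQ_Z[\dim Z]$ as a quotient; this is the external product of the one-variable cases. The functor $\phi_h$, suitably shifted, is exact on perverse sheaves \cite[Section 10.3]{KS}. Therefore $\phi_h(\bQ_Z)=0$ near $x$.

But $h|_Z$ has a critical point at $x$. If $h|_Z$ vanishes identically near $x$, its Milnor fiber is empty. Otherwise, by A'Campo's theorem \cite{AC}, the monodromy of its Milnor fiber has Lefschetz number zero. In neither case does the Milnor fiber have the rational cohomology of a point. This contradicts $\phi_h(\bQ_Z)=0$.
\end{proof}

\begin{remark}
One might hope to replace $Y'_{\log}$ by $\vl Y$ in Theorem \ref{thm:main} as well. This is not possible once the base has rank two. Let $X\to Y$ be the morphism of log points given by $\bN^2\subseteq\bN^2\oplus\bN x$. Every log modification of $Y$ has a point of rank two, with monoid $Q\subseteq\bZ^2$ say. The fiber $F$ of $\vl Y$ over this point is connected. Choose $m\in\bZ^2$ outside $Q\cup-Q$.

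The image of the open set $\{\xi(m-x)>0\}\subseteq\vl X$ is the closed set $\{\xi(m)=\infty\}$; a preimage of a point is obtained by substituting $x=m/2$. This set meets $F$ in a non-empty proper subset. So $\vl f$ is not open over $F$.
\end{remark}

\end{document}
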